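\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PicCon}{PicCon}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\val}{val}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
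\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\qmb}[1]{\quad\mbox{#1}\quad}
\newcommand{\be}{\begin{enumerate}[(a)]}
\newcommand{\ee}{\end{enumerate}}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}
\title[Equivariant line bundles via residues and gluing]{Equivariant line bundles with connection on the $p$-adic upper half plane via residues and gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega$ be the Drinfeld upper half plane of a $p$-adic field $F$, and let $G^0$ be the group of matrices in $GL_2(F)$ with unit determinant. We give a short proof of the theorem of Ardakov and Wadsley that matches the torsion $G^0$-equivariant line bundles with connection on $\Omega$ with the finite order characters of the group of integral units in the quaternion division algebra over $F$. A single residue determines such a bundle up to a twist, and a generator is glued from two explicit pieces. The torsion hypothesis is not needed.
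\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Let $F$ be a finite extension of $\bQ_p$ whose residue field has $q$ elements, let $L$ be its unramified quadratic extension, and let $K$ be a complete non-archimedean field extension of $L$. The group $G:=GL_2(F)$ acts by M\"obius transformations on the rigid $K$-analytic space $\Omega:=\bP^1_K\setminus\bP^1(F)$. Put $G^0:=\{g\in G:\det g\in\cO_F^\times\}$, and let $\cO_D$ be the maximal order in the quaternion division algebra $D$ over $F$.

Over a large enough base field, $\Omega$ has a tower of $G^0$-equivariant finite \'etale coverings whose Galois groups are finite quotients of $\cO_D^\times$, constructed by Drinfeld \cite{Dr}. Characters of $\cO_D^\times$ should therefore be visible in $\PicCon^{G^0}(\Omega)$, the group of isomorphism classes of $G^0$-equivariant line bundles with connection on $\Omega$. Without using the tower, Ardakov and Wadsley \cite[Theorem A]{AW} constructed an isomorphism
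\begin{equation}\label{AWiso}
\PicCon^{G^0}(\Omega)_{\tors}\stackrel{\cong}{\longrightarrow}\Hom(\cO_D^\times,K^\times)_{\tors}
\end{equation}
which becomes canonical on passing to $G$-orbits on the left and $D^\times$-orbits on the right. It underlies their study \cite{AW2} of the locally analytic representations attached to these bundles. The purpose of this paper is to give a simpler proof.

\subsection{The main result}
For each $z\in L\setminus F\subset\Omega(K)$ there is a canonical isomorphism $\iota_z$ from $\cO_L^\times$ onto the stabiliser $G^0_z$; see Lemma \ref{Stab}. If $[\sL]\in\PicCon^{G^0}(\Omega)$, then $\cO_L^\times$ acts through $\iota_z$ on the fibre of $\sL$ at $z$, by a character that we call $\phi_z(\sL)$.

\begin{MainThm}\label{ThmA}
Fix $z\in L\setminus F$ and an $F$-algebra embedding $\iota\colon L\hookrightarrow D$.
\be
\item The rule $\Phi(\sL)\circ\iota=\phi_z(\sL)$ defines an isomorphism of abelian groups
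\[\Phi\colon\PicCon^{G^0}(\Omega)\stackrel{\cong}{\longrightarrow}\Hom(\cO_D^\times,K^\times).\]
\item The natural actions of $G$ and $D^\times$ on the two sides factor through the groups $G/F^\times G^0$ and $D^\times/F^\times\cO_D^\times$ of order two, and $\Phi$ intertwines them. The induced bijection
\[\PicCon^{G^0}(\Omega)/G\stackrel{\cong}{\longrightarrow}\Hom(\cO_D^\times,K^\times)/D^\times\]
is independent of $z$ and $\iota$.
\ee
\end{MainThm}

Here $\Hom$ means continuous homomorphisms. The restriction of $\Phi$ to the torsion subgroups is the map (\ref{AWiso}) of \cite{AW}, so Theorem \ref{ThmA} contains the whole of the theorem of Ardakov and Wadsley, for the same fields $K$.

\subsection{The method of proof}
There are two steps. First, we attach to $\sL$ the residue $\rho(\sL)\in K/\bZ$ of its connection at the disc $\{|x|<1\}$. Equivariance and the residue theorem give $(q+1)\rho(\sL)=0$. If $\rho(\sL)=0$, then a Schwarz lemma shows that $\sL$ has a generator whose connection form has no residues, and that this generator is unique up to a scalar. It follows that $\sL$ is a twist of $\cO$ by a character (Theorem \ref{Kernel}).

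Second, we construct a bundle whose residue has order $q+1$ (Theorem \ref{Generator}). Cutting the Bruhat--Tits tree at the midpoints of its edges cuts $\Omega$ into affinoids, which fall into two $G^0$-orbits. It is enough to give a bundle on one affinoid from each orbit, and to match the two along the circle where they meet. We use a $(q+1)$-th root of $x-x^q$. The matching comes down to the congruence $ad-bc\equiv ad$ in the Iwahori subgroup.

Apart from the foundations of rigid geometry, we quote only the description of $\Omega$ in terms of the tree, the continuity of the $G$-action on $\Omega$, the description of functions and units on a disc with holes, and the standard presentation of $D$. No result of \cite{AW} is used.

\subsection{Related works}
The proof in \cite{AW} treats $p$-torsion and prime-to-$p$ torsion separately. For the latter, it constructs and counts $GL_2(\cO_F)$-equivariant bundles on each member of an affinoid exhaustion of $\Omega$, takes an inverse limit, and extends the action to $G^0$ using the decomposition of $G^0$ as an amalgamated product.

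We know of two later approaches. Taylor \cite{Tay} treats all ranks and dimensions when $K$ contains the maximal unramified extension of $F$, using the Drinfeld tower and a theorem of Scholze and Weinstein \cite[Theorem 7.3.1]{SW}. Linden \cite{Lin} computes the whole group $\Pic^{G^0}(\Omega)$ when $K$ lies in a completed algebraic closure of $F$, and combines this with \cite{Tay2} to show again that the groups in (\ref{AWiso}) are isomorphic. He uses the vanishing of $\Pic(\Omega)$, van der Put's exact sequence for $\cO(\Omega)^\times$ from \cite{vdP}, and condensed group cohomology. His generator comes from the cocycles of \cite{AW} and the amalgamated product. The removal of the torsion hypothesis in Theorem \ref{ThmA} is in keeping with his result.

Our argument uses no group cohomology, amalgamated product or limit of Picard groups. It does not assume a description of $\Pic(\Omega)$ or $\cO(\Omega)^\times$, and it does not split into a $p$-part and a prime-to-$p$ part. Several of its ingredients are borrowed, however. From \cite{AW} we take the fibre characters $\phi_z$, the cocycle $a-cx$, the correction of an approximate cocycle by a root of a small unit, and the idea of comparing a bundle with the inverse of its conjugate under the normaliser of the Iwahori subgroup. Lemma \ref{Schwarz} is a version of an estimate in \cite[\S4.3]{AW}. Residues along the edges of the tree are classical, see \cite{Sch} and \cite{vdP}, as are convergent products like the one in Theorem \ref{Kernel}. The cyclic group of order $q+1$ occurs in \cite{Jun}, \cite{AW} and \cite{Lin}; Linden also orients the edges from even to odd vertices. The polynomial $x-x^q$ comes from the Drinfeld curve and from Teitelbaum's local equations for the first Drinfeld covering \cite{Teit}; see also \cite{Pan} and \cite{Jun}. The commutator calculation in \S\ref{QuatSec} reproves what we need from Riehm's work \cite{Riehm}.

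\subsection{Conventions and Notation}
We fix a uniformiser $\pi$ of $F$ and normalise the valuation by $\val(\pi)=1$. We write
\begin{itemize}
\item $\sigma\colon t\mapsto\bar t$ for the non-trivial automorphism of $L/F$, and $N(t):=t\bar t$;
\item $\tau\colon\cO_L^\times\to K^\times$ for the Teichm\"uller character, so that $\tau(t)$ is the $(q^2-1)$-th root of unity congruent to $t$, $\tau\circ\sigma=\tau^q$ and $\tau\circ N=\tau^{q+1}$;
\item $H_Y$ for the stabiliser of a point or subset $Y$ in a group $H$;
\item $x$ for the coordinate on $\bP^1$, and $\dlog f:=\dd f/f$;
\item $|\cdot|_X$ for the supremum norm on a reduced affinoid $X$;
\item $f\equiv f'$ \emph{on $X$} when $f,f'\in\cO(X)^\times$ satisfy $|f/f'-1|_X<1$.
\end{itemize}
The group $G$ acts on functions by $(gf)(z)=f(g^{-1}z)$, and likewise on differential forms. For $g=\mat abcd\in G$ we put $j_g:=a-cx$. Direct calculation gives
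\begin{equation}\label{jCocycle}
g(x)=(d\cdot x-b)/j_g\qmb{and}j_{gh}=j_g\cdot g(j_h)\qmb{for all}g,h\in G.
\end{equation}

\section{Preliminaries from algebra}

\subsection{Stabilisers of quadratic points and their characters}

\begin{lem}\label{Stab}
For $z\in L\setminus F$ there are isomorphisms $\iota_z\colon\cO_L^\times\to G^0_z$ such that
\[\det\iota_z(t)=N(t),\qquad j_{\iota_z(t)}(z)=t,\qquad\iota_{hz}(t)=h\,\iota_z(t)\,h^{-1}\]
for all $t\in\cO_L^\times$ and $h\in G$.
\end{lem}
\begin{proof}
For $t\in L^\times$, let $\iota_z(t)=\mat abcd$ be the matrix with eigenvectors $\binom z1$, $\binom{\bar z}1$ and respective eigenvalues $\bar t$, $t$. It is fixed by $\sigma$, so it lies in $G_z$, and every element of $G_z$ has this form for a unique $t$. Its determinant $N(t)$ is a unit exactly when $t$ is. Since $cz+d=\bar t$ and $a+d=t+\bar t$, we have $a-cz=t$. The two sides of the last formula have the same eigenlines and eigenvalues.
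\end{proof}

\begin{defn}
Let $\Xi$ be the group of characters of $\cO_L^\times$ of the form $\tau^k\cdot(\chi\circ N)$, where $k\in\bZ$ and $\chi\in\Hom(\cO_F^\times,K^\times)$.
\end{defn}

We will identify both sides of Theorem \ref{ThmA}(a) with $\Xi$.

\begin{lem}\label{NormalForm}
Each element of $\Xi$ equals $\tau^k\cdot(\chi\circ N)$ for exactly one pair $(k,\chi)$ with $0\leq k\leq q$.
\end{lem}
\begin{proof}
Such a pair exists because $\tau^{q+1}=\tau\circ N$. A root of unity $\zeta\in L$ of order $q+1$ has norm $1$, so the character takes the value $\zeta^k$ at $\zeta$. This determines $k$. Then $\chi$ is determined because $N\colon\cO_L^\times\to\cO_F^\times$ is surjective.
\end{proof}

\subsection{Characters of the quaternion units}\label{QuatSec}
Use an embedding $\iota$ to view $L$ as a subfield of $D$. By \cite[Chapter 17]{Pierce} there is $\Pi\in D$ such that $\cO_D=\cO_L\oplus\cO_L\Pi$, $D^\times=\cO_D^\times\Pi^{\bZ}$, and
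\[\Pi^2=\pi,\qquad\Pi a=\bar a\Pi,\qquad\Nrd(a+b\Pi)=N(a)-\pi N(b)\qmb{for all}a,b\in L.\]

\begin{prop}\label{Quat}
The map $\iota^\ast\colon\psi\mapsto\psi\circ\iota$ is an isomorphism from $\Hom(\cO_D^\times,K^\times)$ onto $\Xi$.
\end{prop}
\begin{proof}
For $i\geq1$ let $V_i:=(1+\Pi^i\cO_D)\cap\ker\Nrd$. Let $y\in V_i$, and write $y=1+(a+a'\Pi)\Pi^i$ with $a,a'\in\cO_L$. We claim that $y$ is congruent modulo $\Pi^{i+1}$ to a commutator in $\cO_D^\times$.

If $i$ is odd, choose $t\in\cO_L^\times$ such that $t/\bar t-1$ is a unit. For $b\in\cO_L$ we have
\[[t,\,1+b\Pi^i]\equiv1+(t/\bar t-1)b\Pi^i\pmod{\Pi^{i+1}},\]
so we can take $b=a/(t/\bar t-1)$. If $i$ is even, then $\Nrd y=1$ forces $a+\bar a\in\pi\cO_L$. By the additive form of Hilbert's Theorem 90, $a\equiv\bar b-b\pmod\pi$ for some $b\in\cO_L$. The claim then follows from
\[[1+\Pi,\,1+b\Pi^{i-1}]\equiv1+(\bar b-b)\Pi^i\pmod{\Pi^{i+1}}.\]

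Let $\psi\in\Hom(\cO_D^\times,K^\times)$. Commutators are killed by both $\psi$ and $\Nrd$, so the claim gives $\psi(V_i)=\psi(V_{i+1})$ for all $i\geq1$. Hence $\psi(V_1)=1$ by continuity. The character $\tau_D\colon a+b\Pi\mapsto\tau(a)$ of $\cO_D^\times$ embeds $(\ker\Nrd)/V_1$ into the group of $(q+1)$-th roots of unity, so $\psi$ agrees with $\tau_D^k$ on $\ker\Nrd$ for some $0\leq k\leq q$. Now $\Nrd\colon\cO_D^\times\to\cO_F^\times$ is a continuous surjection of compact groups. Therefore the elements of $\Hom(\cO_D^\times,K^\times)$ are precisely the characters $\tau_D^k\cdot(\chi\circ\Nrd)$ with $0\leq k\leq q$ and $\chi\in\Hom(\cO_F^\times,K^\times)$. Since $\iota^\ast$ sends this character to $\tau^k\cdot(\chi\circ N)$, Lemma \ref{NormalForm} completes the proof.
\end{proof}

\section{Tools from rigid analytic geometry}

\subsection{Equivariant line bundles with connection}\label{EqSec}
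The action of $G$ on $\Omega$ is continuous in the sense of \cite[\S3.1]{Ard}. In particular, for every affinoid subdomain $U$ of $\Omega$, the stabiliser $G_U$ is open and the map from $G_U$ to the bounded operators on $\cO(U)$ is continuous for the operator norm.

Let $X$ be an admissible open subset of $\Omega$, stable under an open subgroup $H$ of $G^0$. Every connection on a curve is integrable, so the following definition is equivalent to the one in \cite[\S3.2]{AW}.

\begin{defn}
An \emph{$H$-equivariant line bundle with connection} on $X$ is an invertible $\cO_X$-module $\sL$ with a connection $\nabla$ and an $\cO$-semilinear action of $H$, given by maps $g\colon\sL(U)\to\sL(gU)$ that commute with restriction and with $\nabla$. The action must be \emph{continuous}: for each affinoid subdomain $U$ of $X$, the map from $H_U$ to the bounded operators on $\sL(U)$ is continuous for the operator norm. The isomorphism classes form a group $\PicCon^H(X)$ under $\otimes$.
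\end{defn}

For a local generator $v$ of $\sL$, define the form $\omega_v$ by $\nabla v=v\otimes\omega_v$. Then
\begin{equation}\label{Forms}
\omega_{fv}=\omega_v+\dlog f,\qquad\omega_{v\otimes v'}=\omega_v+\omega_{v'},\qquad\omega_{gv}=g\omega_v
\end{equation}
for units $f$ and $g\in H$. Conversely, given a form $\omega$ and units $\alpha_g$ on $X$, the rules $\nabla v=v\otimes\omega$ and $gv=\alpha_gv$ define a connection on $\cO_Xv$ and an action commuting with it, provided that
\begin{equation}\label{Data}
\alpha_{gh}=\alpha_g\cdot g(\alpha_h)\qmb{and}\dlog\alpha_g=g\omega-\omega\qmb{for all}g,h\in H.
\end{equation}
For $\chi\in\Hom(\cO_F^\times,K^\times)$, let $\cO_\chi$ be the bundle given by $\omega=0$ and $\alpha_g=\chi(\det g)$.

If $h\in G$, then $h_\ast\sL$ is an $hHh^{-1}$-equivariant line bundle with connection on $hX$, by transport of structure. This is the action of $G$ on $\PicCon^{G^0}(\Omega)$, and $F^\times G^0$ acts trivially. By Lemma \ref{Stab},
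\begin{equation}\label{Transport}
\phi_{hz}(h_\ast\sL)=\phi_z(\sL)\qmb{for all}h\in G,\ z\in L\setminus F,\ [\sL]\in\PicCon^{G^0}(\Omega).
\end{equation}

\begin{lem}\label{Cts}
A semilinear action of $H$ on a line bundle $\sL$ on $X$ is continuous in each of the following cases:
\be
\item $X$ is affinoid, $\sL=\cO_Xv$, and $|gv/v-1|_X\to0$ as $g\to1$;
\item $X$ has an admissible covering by affinoids $Y$ such that the action of $H_Y$ on $\sL|_Y$ is continuous.
\ee
\end{lem}
\begin{proof}
Let $U\subseteq X$ be affinoid. It is enough to check continuity at $1\in H_U$.

(a) On $\sL(U)=\cO(U)v$, the operator $g$ is the product of the operator $g$ on $\cO(U)$ and multiplication by $gv/v$. Both tend to $1$.

(b) Cover $U$ by finitely many affinoids $U\cap Y_i$. The open subgroup $H_U\cap\bigcap_iH_{Y_i}$ acts continuously on $\prod_i\sL(U\cap Y_i)$. This Banach space contains $\sL(U)$ as a closed subspace, by the sheaf property and the open mapping theorem.
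\end{proof}

The next lemma lets us prove that two units are equal by checking that they are congruent and have the same $(q+1)$-th power.

\begin{lem}\label{Roots}
Let $f$ and $k$ be units on a reduced affinoid $Y$ with $f\equiv k^{q+1}$. There is a unique unit $r$ such that $r\equiv k$ and $r^{q+1}=f$. If $k=1$, then $|r-1|_Y=|f-1|_Y$.
\end{lem}
\begin{proof}
We may assume that $k=1$. Since $p\nmid q+1$, the binomial series for $(1+h)^{1/(q+1)}$ has coefficients in $\bZ_p$, which gives existence. For the same reason $|(1+h)^{q+1}-1|_Y=|h|_Y$ whenever $|h|_Y<1$, which gives the rest.
\end{proof}

\subsection{Residues on subdomains of the affine line}
Borrowing a word from \cite{AW}, we call a $K$-affinoid $X$ a \emph{cheese} if it is the complement in $\bP^1$ of pairwise disjoint open discs $\Delta_i=\{|\xi_i|>1\}$, $0\leq i\leq l$, where
\[\xi_0=\frac{x-a_0}{r_0}\qmb{and}\xi_i=\frac{r_i}{x-a_i}\quad(i\geq1),\qmb{with}a_i\in F,\ r_i\in F^\times.\]
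The $\Delta_i$ are the \emph{holes} of $X$. They are the maximal open discs disjoint from $X$. A cheese is smooth and connected.

\begin{prop}\label{Cheese}
Let $X$ be a cheese.
\be
\item Every $h\in\cO(X)$ has a unique expansion $h=c+\sum_{i=0}^l\sum_{n\geq1}c_{in}\xi_i^n$ with coefficients in $K$ tending to zero, and $|h|_X$ is the largest of their absolute values.
\item Every $f\in\cO(X)^\times$ satisfies $f\equiv c\prod_{i=1}^l(x-a_i)^{n_i}$ for some $c\in K^\times$ and $n_i\in\bZ$.
\item Every line bundle on $X$ is trivial.
\ee
\end{prop}
\begin{proof}
Parts (a) and (b) are \cite[Proposition 2.4.8]{Lut}. For (c), the maximal ideals of the Dedekind domain $\cO(X)$ are extended from the principal ideal domain $K\langle\xi_0\rangle$ by \cite[Proposition 7.2.2/1]{BGR}, so they are principal.
\end{proof}

\begin{defn}
Let $\omega=h\,\dd x$ be a form on a cheese $X$, with $h$ expanded as above. Its \emph{residues} are
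\[\res_{\Delta_i}\omega:=r_ic_{i1}\quad(i\geq1)\qmb{and}\res_{\Delta_0}\omega:=-\sum_{i\geq1}\res_{\Delta_i}\omega.\]
We say that $\omega$ is \emph{residue-free on $X$} if they all vanish.
\end{defn}

Thus the residues of any form add up to zero.

\begin{lem}\label{Res}
Let $X$ and $X'$ be cheeses, and let $\Delta$ run over the holes of $X$.
\be
\item If $X\subseteq X'$ and $\omega$ is a form on $X'$, then $\res_\Delta(\omega|_X)$ is the sum of the residues of $\omega$ at the holes of $X'$ contained in $\Delta$.
\item If $X'=gX$ with $g\in G$ and $\omega$ is a form on $X$, then $\res_{g\Delta}(g\omega)=\res_\Delta\omega$.
\item As $f$ runs over $\cO(X)^\times$, the families $(\res_\Delta\dlog f)_\Delta$ are exactly the families of integers with sum zero. Moreover $\dlog f$ is residue-free if and only if $f\equiv c$ for some $c\in K^\times$.
\ee
\end{lem}
\begin{proof}
By Proposition \ref{Cheese}(a), each $\res_\Delta$ is continuous, and the rational forms with poles in $\bP^1(F)\setminus X$ are dense among all forms on $X$. For such a form, $\res_\Delta$ is the sum of the usual residues at the poles in $\Delta$. For $\Delta\neq\Delta_0$ this is seen by expanding partial fractions in geometric series, and for $\Delta_0$ it then follows from the residue theorem on $\bP^1$. In particular $\res_\Delta$ does not depend on the choice of the $\xi_i$. Parts (a) and (b) are now clear for these rational forms, and they follow in general by continuity.

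For (c), write $f=c\,(1+h)\prod_{i\geq1}(x-a_i)^{n_i}$ with $|h|_X<1$. The series $\log(1+h)$ converges in $\cO(X)$, and exact forms are residue-free by termwise differentiation. Hence $\res_{\Delta_i}\dlog f=n_i$ for all $i\geq1$, and both statements follow.
\end{proof}

\section{Applications to the upper half plane}

\subsection{The tree and a Schwarz lemma}
We recall some standard facts from \cite[\S II.1]{Serre} and \cite[\S\S I.1--I.2]{BC}. Put
\[w:=\mat0\pi10,\qquad A:=GL_2(\cO_F),\qquad B:=wAw^{-1},\qquad I:=A\cap B.\]
Then $w(x)=\pi/x$, and $I$ consists of the $\mat abcd\in A$ with $b\in\pi\cO_F$.

The Bruhat--Tits tree $\cT$ is $(q+1)$-regular, and $G$ is transitive on its oriented edges. There is an oriented edge $e_0=(s_0,ws_0)$ such that the stabilisers of $s_0$, $ws_0$ and $e_0$ in $G^0$ are $A$, $B$ and $I$. Call a vertex \emph{even} or \emph{odd} according to its distance from $s_0$. These two classes are the $G^0$-orbits of vertices, and the oriented edges with even origin form a single $G^0$-orbit.

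The rule $\Delta_{ge_0}:=g\{|x|<1\}$ attaches distinct open discs to distinct oriented edges. The edges with origin $s_0$ give the discs $\{|x|>1\}$ and $\{|x-a|<1\}$ for $a\in\cO_F$. Reversing the edge that gives $\{|x-a|<1\}$ yields $\{|x-a|>|\pi|\}$.

There is a $G$-equivariant reduction map $\lambda$ from $\Omega$ to the geometric realisation of $\cT$. For a finite subtree $\cS$, the preimage $X_\cS:=\lambda^{-1}(\cS)$ is a cheese, whose holes are the $\Delta_e$ for the oriented edges $e$ leaving $\cS$. Let $\cT_n$ be the ball of radius $n$ about $s_0$. The cheeses $\Omega_n:=X_{\cT_n}$ form an increasing admissible covering of $\Omega$.

From now on we fix $z_0\in\cO_L$ whose residue class is not in the residue field of $F$. Then $z_0\in\Omega_0(K)$.

\begin{lem}\label{Schwarz}
Let $f\in\cO(\Omega_n)^\times$ be such that $f(z_0)=1$ and $\dlog f$ is residue-free. Then $|f-1|_{\Omega_m}<|\pi|^{n-m}$ for $0\leq m\leq n$.
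\end{lem}
\begin{proof}
Lemma \ref{Res}(c) and $f(z_0)=1$ give $|f-1|_{\Omega_n}<1$. So it suffices to show that
\[|h-h(z_0)|_{\Omega_m}\leq|\pi|\,|h|_{\Omega_{m+1}}\qmb{for all}h\in\cO(\Omega_{m+1}).\]
By Proposition \ref{Cheese}(a), we may assume that $h$ is a power of the function $\xi$ attached to a hole $\Delta_e$ of $\Omega_{m+1}$. View $\xi$ as a M\"obius transformation defined over $F$. It carries $\Delta_e$ to $\{|x|>1\}$, so $\xi e$ has origin $s_0$. Let $e'$ be the edge leaving $\cT_m$ that ends at the origin of $e$. Then $\xi e'$ ends at $s_0$ and is not the reverse of $\xi e$, so $\xi\Delta_{e'}=\{|x-a|>|\pi|\}$ for some $a\in\cO_F$. As $\Omega_m$ is disjoint from $\Delta_{e'}$, we get $|\xi-a|_{\Omega_m}\leq|\pi|$. Hence $|\xi^k-\xi(z_0)^k|_{\Omega_m}\leq|\pi|$ for all $k\geq1$.
\end{proof}

\subsection{The residue of an equivariant connection}
Let $[\sL]\in\PicCon^{G^0}(\Omega)$ and let $e$ be an oriented edge. Choose a finite subtree $\cS$ which $e$ leaves, use Proposition \ref{Cheese}(c) to choose a generator $v$ of $\sL$ on $X_\cS$, and put
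\[\rho_e(\sL):=\res_{\Delta_e}\omega_v+\bZ\ \in\ K/\bZ.\]
This does not depend on $v$, by (\ref{Forms}) and Lemma \ref{Res}(c). It does not depend on $\cS$ either, because Lemma \ref{Res}(a) allows us to shrink $\cS$ to the origin of $e$. We write $\rho:=\rho_{e_0}$.

\begin{lem}\label{Rho}
We have $\rho_e=\rho$ whenever $e$ has even origin, and $\rho$ is a homomorphism
\[\rho\colon\PicCon^{G^0}(\Omega)\longrightarrow\tfrac1{q+1}\bZ/\bZ.\]
\end{lem}
\begin{proof}
By (\ref{Forms}) and Lemma \ref{Res}(b), each $\rho_e$ is additive and $\rho_{ge}=\rho_e$ for $g\in G^0$. This gives the first statement. Summing over the $q+1$ holes of $\Omega_0$ then gives $(q+1)\rho=0$.
\end{proof}

\begin{thm}\label{Kernel}
If $\rho(\sL)=0$, then $\sL\cong\cO_\chi$ for some $\chi\in\Hom(\cO_F^\times,K^\times)$.
\end{thm}
\begin{proof}
In this proof $m$ and $n$ denote \emph{even} non-negative integers. Every edge leaving $\cT_n$ has even origin. So by Lemma \ref{Rho}, the connection form of a generator of $\sL$ on $\Omega_n$ has integer residues. By Lemma \ref{Res}(c), we can therefore choose a generator $v_n$ on $\Omega_n$ such that $\omega_{v_n}$ is residue-free. Rescale the $v_n$ one after another so that each $f_n:=v_{n+2}/v_n\in\cO(\Omega_n)^\times$ has value $1$ at $z_0$. The form $\dlog f_n=\omega_{v_{n+2}}-\omega_{v_n}$ is residue-free on $\Omega_n$ by Lemma \ref{Res}(a). By Lemma \ref{Schwarz}, the product $\prod_{n\geq m}f_n$ converges on $\Omega_m$ to a unit congruent to $1$. The sections $v_m\prod_{n\geq m}f_n$ glue to a generator $v$ of $\sL$ on $\Omega$, and $\omega_v$ is residue-free on every $\Omega_m$.

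Let $g\in G^0$ and put $f:=gv/v\in\cO(\Omega)^\times$. By Lemma \ref{Res}(a), $\omega_v$ is residue-free on every $X_\cS$. By Lemma \ref{Res}(b) the same holds for $g\omega_v$, and hence for $\dlog f=g\omega_v-\omega_v$. Applying Lemma \ref{Schwarz} to $f/f(z_0)$ and letting $n\to\infty$, we see that $f$ is constant.

Thus $G^0$ acts on $v$ by a character. This character is trivial on the perfect group $SL_2(F)$, and it is continuous on $A$ because $A$ acts continuously on $\sL(\Omega_0)$. So it equals $\chi\circ\det$ for some $\chi\in\Hom(\cO_F^\times,K^\times)$.

It also follows that $\omega_v=h\,\dd x$ is $G^0$-invariant. Invariance under translations shows that $h-h(z_0)$ vanishes on the infinite subset $z_0+\cO_F$ of each connected affinoid curve $\Omega_n$, so $h$ is constant. Since $\mat\pi00{\pi^{-1}}$ multiplies $\dd x$ by $\pi^{-2}$, we get $h=0$. Hence $\nabla v=0$ and $\sL\cong\cO_\chi$.
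\end{proof}

\subsection{Construction of a generator}
Put $\varepsilon:=|\pi|^{1/2}$. The preimage under $\lambda$ of the closed ball of radius $\frac12$ about $s_0$ is the $A$-stable affinoid
\[W:=\left\{|x|\leq\varepsilon^{-1}\mbox{ and }|x-a|\geq\varepsilon\mbox{ for all }a\in\cO_F\right\}.\]
Its translate $W':=wW$ is $B$-stable. The two meet in the preimage of the midpoint of $e_0$, which is the $I$-stable circle $C:=\{|x|=\varepsilon\}$.

\begin{lem}\label{Glue}
Suppose that $[\sM]\in\PicCon^A(W)$ and $[\sM']\in\PicCon^B(W')$ have the same image in $\PicCon^I(C)$. Then they are the restrictions of a single element of $\PicCon^{G^0}(\Omega)$.
\end{lem}
\begin{proof}
Let $(Y,H)$ be one of $(W,A)$, $(W',B)$ and $(C,I)$. The translates $gY$, for $g\in G^0/H$, correspond respectively to the even vertices, the odd vertices and the unoriented edges of $\cT$. They are pairwise disjoint, and each $\Omega_n$ meets only finitely many of them. So they form an admissible covering of an admissible open set $G^0Y$.

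Ignore continuity for the moment. By disjointness, restriction to $Y$ is an equivalence from $G^0$-equivariant line bundles with connection on $G^0Y$ to $H$-equivariant ones on $Y$. Its inverse is induction: given $\mathscr{N}$ on $Y$, place $g_\ast\mathscr{N}$ on $gY$, using the action of $h\in H$ to identify $(gh)_\ast\mathscr{N}$ with $g_\ast\mathscr{N}$.

Hence $\sM$ and $\sM'$ extend $G^0$-equivariantly to $G^0W$ and $G^0W'$, and the extensions are isomorphic on $G^0W\cap G^0W'=G^0C$. Since $\{G^0W,G^0W'\}$ is an admissible covering of $\Omega$ with only two members, they glue. The resulting action is continuous on each $gW$ and $gW'$ by transport of structure, and so on $\Omega$ by Lemma \ref{Cts}(b).
\end{proof}

The polynomial $\theta:=x-x^q$ has all its roots in $\cO_F$, one in each residue class. So $u:=1/\theta$ is a unit on $\Omega$.

\begin{lem}\label{Dickson}
For every $g\in A$ we have $\det(g)\cdot gu/u\equiv j_g^{q+1}$ on $W$.
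\end{lem}
\begin{proof}
Let $g=\mat abcd$. By (\ref{jCocycle}), $j_g^{q+1}\cdot g\theta$ is a polynomial over $\cO_F$ of degree at most $q+1$, and modulo $\pi$ it equals
\[(d\cdot x-b)(a-cx^q)-(d\cdot x^q-b)(a-cx)=\det(g)\,\theta.\]
Writing $M:=\max(1,|x|)^{q+1}$, we therefore have $|j_g^{q+1}\cdot g\theta-\det(g)\theta|\leq\varepsilon^2M$ at each point of $W$. On the other hand $|\theta|\geq\varepsilon M$ on $W$. Indeed, if $|x|\leq1$ then at most one linear factor of $\theta$ has absolute value less than $1$, and that value is at least $\varepsilon$; and if $|x|>1$ then $|\theta|=|x|^q\geq\varepsilon|x|^{q+1}$. Hence $j_g^{q+1}\cdot g\theta\equiv\det(g)\theta$ on $W$.
\end{proof}

\begin{thm}\label{Generator}
There is $[\sL_0]\in\PicCon^{G^0}(\Omega)$ such that
\[\rho(\sL_0)=-\tfrac1{q+1}+\bZ,\qquad\phi_{z_0}(\sL_0)=\tau\qmb{and}\phi_{wz_0}(\sL_0)=\tau^q.\]
\end{thm}
\begin{proof}
Write $\delta(g):=\tau(\det g)$, so that $\delta(g)\equiv\det g$ and $\delta^q=\delta$.

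\emph{The bundle on $W$.} By Lemmas \ref{Dickson} and \ref{Roots}, for each $g=\mat abcd\in A$ there is a unique $\alpha_g\in\cO(W)^\times$ with
\begin{equation}\label{Alpha}
\alpha_g^{q+1}=\delta(g)\,\frac{gu}u\qmb{and}\alpha_g\equiv j_g=a-cx.
\end{equation}
Both right-hand sides are cocycles in $g$. So $\alpha_{gh}$ and $\alpha_g\cdot g(\alpha_h)$ are congruent and have the same $(q+1)$-th power, and are therefore equal. Applying $\dlog$ to the first equation in (\ref{Alpha}) gives the other condition in (\ref{Data}), with $\omega=\frac1{q+1}\dlog u$. For $g$ close to $1$ we have $\delta(g)=1$ and $j_g\equiv1$, so $|\alpha_g-1|_W=|gu/u-1|_W$, which tends to $0$ as $g\to1$. By Lemma \ref{Cts}(a), we obtain $[\sM]\in\PicCon^A(W)$ with
\[\sM=\cO_Wv,\qquad\omega_v=\tfrac1{q+1}\dlog u,\qquad gv=\alpha_gv.\]

\emph{The bundle on $W'$.} Let $[\sM']\in\PicCon^B(W')$ be the twist of the dual of $w_\ast\sM$ by the character $\delta$. It has a generator $v'$ with $\omega_{v'}=\frac1{q+1}\dlog u'$ and $gv'=\alpha'_gv'$, where
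\[u':=\frac1{\pi\cdot wu}=\frac{1-(\pi/x)^{q-1}}x\qmb{and}\alpha'_g:=\frac{\delta(g)}{w(\alpha_{w^{-1}gw})}.\]
For $g=\mat abcd\in B$ we have $w^{-1}gw=\mat d{\pi c}{b/\pi}a$. So (\ref{Alpha}) and $\delta^q=\delta$ give
\begin{equation}\label{AlphaPrime}
(\alpha'_g)^{q+1}=\delta(g)\,\frac{gu'}{u'}\qmb{and}\alpha'_g\equiv\frac{ad-bc}{d-b/x}\qmb{on}W'.
\end{equation}

\emph{Matching on $C$.} On $C$ we have $|x|=|\pi/x|<1$, so $u\equiv1/x\equiv u'$. Let $\gamma\in\cO(C)^\times$ be the unit with $\gamma\equiv1$ and $\gamma^{q+1}=u/u'$. Then $\omega_{\gamma v'}=\omega_v$, so $v\mapsto\gamma v'$ is an isomorphism $\sM|_C\to\sM'|_C$ that respects the connections. It is $I$-equivariant provided that
\[\alpha_g\cdot\gamma=\alpha'_g\cdot g(\gamma)\qmb{for all}g=\mat abcd\in I.\]
By (\ref{Alpha}) and (\ref{AlphaPrime}), both sides have $(q+1)$-th power $\delta(g)\,gu/u'$. Since $a,d\in\cO_F^\times$, $b\in\pi\cO_F$ and $c\in\cO_F$, both sides are congruent on $C$ to the constant $a$. So they are equal by Lemma \ref{Roots}. Lemma \ref{Glue} now yields $[\sL_0]\in\PicCon^{G^0}(\Omega)$ extending $\sM$ and $\sM'$.

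\emph{The invariants.} We have $\Omega_0\subset W$, and $\theta$ has exactly one zero in $\{|x|<1\}$, which is simple. Hence $\rho(\sL_0)=-\frac1{q+1}+\bZ$. Let $t\in\cO_L^\times$ and $g:=\iota_{z_0}(t)$. Then $g$ fixes $\lambda(z_0)=s_0$, so $g\in A$ and $\phi_{z_0}(\sL_0)(t)=\alpha_g(z_0)$. By (\ref{Alpha}) and Lemma \ref{Stab}, this scalar is congruent to $t$, and its $(q+1)$-th power is $\delta(g)=\tau(t)^{q+1}$. So it equals $\tau(t)$. Finally $\iota_{wz_0}(t)=wgw^{-1}$, so
\[\phi_{wz_0}(\sL_0)(t)=\alpha'_{wgw^{-1}}(wz_0)=\delta(g)/\alpha_g(z_0)=\tau(t)^q.\qedhere\]
\end{proof}

\subsection{Proof of Theorem A}
It remains to compare the fibre characters with the group $\Xi$.

\begin{prop}\label{Fibre}
Let $z\in L\setminus F$.
\be
\item $\phi_z$ is an isomorphism from $\PicCon^{G^0}(\Omega)$ onto $\Xi$.
\item $\phi_{hz}(\sL)=\phi_z(\sL)\circ\sigma^{\val(\det h)}$ for all $h\in G$ and $[\sL]\in\PicCon^{G^0}(\Omega)$.
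\ee
\end{prop}
\begin{proof}
The map $\phi_z$ is multiplicative, because taking fibres commutes with tensor products. Since $\rho(\sL_0)$ generates $\frac1{q+1}\bZ/\bZ$, Lemma \ref{Rho} and Theorem \ref{Kernel} show that the elements of $\PicCon^{G^0}(\Omega)$ are the classes of the bundles
\[\sL=\sL_0^{\otimes k}\otimes\cO_\chi\qmb{with}0\leq k\leq q,\quad\chi\in\Hom(\cO_F^\times,K^\times).\]
For such a bundle, Theorem \ref{Generator} and Lemma \ref{Stab} give
\[\phi_{z_0}(\sL)=\tau^k\cdot(\chi\circ N)\qmb{and}\phi_{wz_0}(\sL)=\tau^{qk}\cdot(\chi\circ N)=\phi_{z_0}(\sL)\circ\sigma.\]
The first formula and Lemma \ref{NormalForm} prove (a) for $z=z_0$. By (\ref{Transport}), $\phi_z$ depends only on the $F^\times G^0$-orbit of $z$. As $G=F^\times G^0\sqcup F^\times G^0w$, the second formula proves (b) for $z=z_0$. Both statements follow for every $z$, because $G$ acts transitively on $L\setminus F$.
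\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
(a) The map $\Phi$ is $(\iota^\ast)^{-1}\circ\phi_z$, which is an isomorphism by Propositions \ref{Quat} and \ref{Fibre}(a).

(b) For $h\in G$, equation (\ref{Transport}) and Proposition \ref{Fibre}(b) give
\[\phi_z(h_\ast\sL)=\phi_{h^{-1}z}(\sL)=\phi_z(\sL)\circ\sigma^{\val(\det h)}.\]
For $y\in\cO_D^\times\Pi^n$ and $\psi\in\Hom(\cO_D^\times,K^\times)$, the relation $\Pi a=\bar a\Pi$ gives
\[\psi\left(y\,\iota(t)\,y^{-1}\right)=\psi\left(\iota(\sigma^nt)\right)\qmb{for all}t\in\cO_L^\times.\]
So both actions factor through the stated groups of order two, whose non-trivial elements act on $\Xi$ by composition with $\sigma$. Hence $\Phi$ intertwines them, and both orbit sets are identified with $\Xi/\langle\sigma\rangle$. The first identification does not depend on $z$, by Proposition \ref{Fibre}(b). The second does not depend on $\iota$, by the last formula, because any two embeddings of $L$ into $D$ are conjugate under $D^\times$ by the Noether--Skolem Theorem.
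\end{proof}

\end{document}
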